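# Fermionic Dark Matter in the 32121 left-right model: exact coupling relations and a two-component solution without cancellations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study Dark Matter (DM) in the $E_6$-inspired model with gauge group $SU(3)_C\otimes SU(2)_L\otimes U(1)_L\otimes SU(2)_R\otimes U(1)_R$. Its bi-doublet lepton $N$ and singlet lepton $L_S$ have been proposed as two DM components, assuming a mass degeneracy and a cancellation against a dimension-6 operator. We derive exact tree-level relations for any number of generations, any mixing and any CP phases. The Higgs coupling of the lightest neutral state equals $2m/v$ times its axial $Z$ coupling, and vanishes only on decoupling. The earlier benchmarks then exceed the LZ limit by factors of 60 to 230. More generally, Yukawa-driven self-annihilation of TeV-scale DM requires $\sigma_{SI}\gtrsim3\times10^{-44}\,\mathrm{cm}^2$ for every flavour structure, which is excluded from 1 to 100 TeV. We then show that annihilation through the extra gauge boson $A'$ can give the observed abundance of $L_S$ for every mass from 2.5 to 3.4 TeV, and for no mass above 5 TeV. With one flavour parity, $N$ and $L_S$ coexist over a two-dimensional range of masses, with neither the degeneracy nor the cancellation.

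## 1 Introduction

The cosmic microwave background fixes the DM density at $\Omega h^2=0.120$ [1]. Thermal freeze-out of a TeV-scale particle can explain this number, but must now respect the very strong limit on nuclear scattering from LZ [2].

Bhattacharyya and Datta examined this possibility in the left-right model named above, which they call 32121 [3, 4]. In Ref. [4] they obtained a two-component solution under three conditions:

- $N$ and $L_S$ are degenerate to within a few hundred keV.
- Their Yukawa coupling lies in the range $0.2<y_{BB}<0.236$.
- A four-fermion operator cancels $Z$ exchange in direct detection.

At low energies this sector is a multi-generation singlet-doublet model [5]. For one generation, the couplings and the *blind spots* where they vanish are known [6]. The recent survey [7] treats one generation with two real Yukawa couplings and singlet masses up to 1.5 TeV. Its scan finds that LZ forces co-annihilation. A general correlation between spin-dependent (SD) and spin-independent (SI) scattering was noted in [8]. Several generations have been studied in particular limits and at benchmark points [9].

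Bi-doublet DM in left-right models appears in [10], and DM stabilised by a remnant of $E_6$ in [11]. Resonant freeze-out is a standard mechanism [12]. For a Majorana singlet in a different $U(1)$ extension, it was found to allow $Z'$ masses of 5 to 9 TeV [13].

In this article we use the fact that 32121 permits only one of the two singlet-doublet Yukawa matrices at dimension four. For this class of models we replace scans by identities and inequalities that hold for arbitrary generations and phases. The one-generation case of our sum rule is implicit in the formulae of [6, 7]. To our knowledge its general form, the accompanying inequalities and the bound on annihilation are new. We then construct a two-component solution that needs none of the three conditions above. It needs instead a flavour parity and an $A'$ mass a few per cent above twice the singlet mass.

Section 2 describes the model and its stable particles. Section 3 treats direct detection and relic density, and Section 4 concludes. All numbers follow from the displayed formulae, without numerical codes.

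## 2 Description of the 32121 Model

We use the charges of [4], rewritten as $X=(Y_L+Y_R)/2$ and $\psi=3(Y_L-Y_R)$, so that $Q=T_{3L}+T_{3R}+X$. Fermions are left-handed Weyl fields, with colour assigned as in the **27** of $E_6$.

| Field | $(3_C,2_L,2_R)$ | $X$ | $\psi$ | $\mathcal G$ |
|---|---|---|---|---|
| $L,\ L^c$ | $(1,2,1),\ (1,1,2)$ | $\mp1/2$ | $1$ | $\mp i$ |
| $Q,\ Q^c$ | $(3,2,1),\ (\bar3,1,2)$ | $\pm1/6$ | $1$ | $\mp i$ |
| $L_B$ | $(1,2,2)$ | $0$ | $-2$ | $1$ |
| $l_S$ | $(1,1,1)$ | $0$ | $4$ | $1$ |
| $q_S,\ q_S^c$ | $(3,1,1),\ (\bar3,1,1)$ | $\mp1/3$ | $-2$ | $-1$ |
| $\Phi_B$ | $(1,2,2)$ | $0$ | $2$ | $1$ |
| $\Phi_L,\ \Phi_R$ | $(1,2,1),\ (1,1,2)$ | $\pm1/2$ | $0$ | $\mp1$ |
| $\Phi_S$ | $(1,1,1)$ | $0$ | $-4$ | $1$ |

*Table 1: Fields and charges. The phase $\mathcal G$ is defined in Section 2.2.*

### 2.1 The Scalar, Gauge and Fermion sectors

**Scalar sector:** As in [4], $\Phi_R$ and $\Phi_S$ have large vacuum expectation values (vevs) $v_R$ and $v_S$, and $\Phi_L$ has none. The bi-doublet has $k_1=v=246.2$ GeV and $k_2=0$. We neglect mixing of the Higgs boson $h$ with the other scalars, and take those scalars heavy enough to decouple.

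**Gauge sector:** Set $g_{2L}=g_{2R}=g$ and $g_{1L}=g_{1R}=g_1$, so that $g_Y^{-2}=g^{-2}+2g_1^{-2}$. The field $A'=(B_L-B_R)/\sqrt2$ couples to $\psi$. Since $\psi(\Phi_R)=0$, it is a mass eigenstate up to terms of order $v^2/v_S^2$. For $g=0.65$ and $g_Y=0.36$,

$$
g_\psi=\frac{g_1}{6\sqrt2}=0.072,\qquad M_{A'}=4g_\psi v_S. \tag{1}
$$

**Fermion sector:** With gauge and flavour indices suppressed,

$$
-\mathcal L= y_{LB}L_BL_B\Phi_S^*+y_{BB}\,l_SL_B\tilde\Phi_B+\frac{y_{LS}}{\Lambda}l_Sl_S\Phi_S^2+\frac{y_{SS}}{\Lambda}l_SL_B\Phi_B\Phi_S+\text{h.c.} \tag{2}
$$

Let $N_1,N_2$ be the neutral members of $L_B$. In the basis $(l_S,N_1,N_2)$ the Majorana mass matrix is

$$
\mathcal M=\begin{pmatrix}M&U&U'\\U^T&0&\mu\\U'^T&\mu&0\end{pmatrix},\qquad U=\frac{y_{BB}v}{\sqrt2},\qquad U'=\frac{y_{SS}v_Sv}{2\Lambda}. \tag{3}
$$

Each entry is a matrix in flavour space. We choose $\mu=\mathrm{diag}(\mu_k)$ with $0<\mu_1\le\mu_2\le\dots$. These are the masses of the charged leptons $E_k$. The matrix $M$ is complex, symmetric and assumed invertible, while $U$ is arbitrary. Following [4] we set $U'=0$, except in Eq. (12).

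Ref. [4] uses a $2\times2$ matrix in which $N$ remains a Dirac fermion. However, $M$ and $U$ together break the number symmetry that this requires. Each generation contains three Majorana states.

### 2.2 Dark Matter candidates

**Result 1.** *The lightest exotic fermion is stable against every gauge-invariant operator.*

The transformation $\mathcal G=i^{\psi}(-1)^{2T_L}$ belongs to the gauge group. By Table 1 it leaves all the vevs invariant, so it generates an unbroken $Z_4$. The product $P=\mathcal G^2(-1)^F$, with $F$ the fermion number, equals $-1$ on $L_B$, $l_S$, $q_S$ and $q_S^c$. It equals $+1$ on every other field, which proves the statement. This is the 32121 version of the parity of [11].

$P$ protects only one particle. When we want two components we also impose $l_{S3}\to-l_{S3}$ on one singlet. This parity commutes with the gauge group, so the zeros it places in Eq. (2) are radiatively stable.

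Two cosmological issues arise both here and in [4]:

- The fields $q_S$ and $\Phi_L$ must decay. The invariant operators $(q_SQ^c)(L^\dagger L_B^\dagger)$ and $(L\Phi_L)(L\tilde\Phi_B\Phi_R^\dagger)$ allow this without tuning. We assume that the decays precede freeze-out.
- The $Z_4$ forbids Majorana neutrino masses. Three thermalised light $\nu_R$ give $\Delta N_{\rm eff}\ge0.14$, and more for multi-TeV gauge bosons, in tension with $\Delta N_{\rm eff}<0.17$ [14].

The second issue is removed by a scalar singlet $\Sigma$ with $\psi=-2$, whose vev makes the $\nu_R$ heavy through $(L^c\Phi_R)^2\Sigma$. This vev preserves both parities. It shifts $M_{A'}$, which we treat as a free parameter.

## 3 Study of Dark Matter in the 32121 Model

### 3.1 Direct Detection

Let $\chi$ be the lightest neutral state, of mass $m$, and let $\chi_2$ be the next, of mass $m_2$. The composition of $\chi$ is a unit vector $n=(s,a,b)$ satisfying $\mathcal Mn=mn^*$. Define

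$$
f=|a|^2+|b|^2,\qquad c=|a|^2-|b|^2,\qquad w=U^Ts .
$$

Thus $f$ is the bi-doublet fraction. Up to the sign convention for $Z_\mu$, the couplings are

$$
\mathcal L=-\tfrac12\,(g_h\,h\chi\chi+\text{h.c.})+\frac{g\,c}{2\cos\theta_W}Z_\mu\,\chi^\dagger\bar\sigma^\mu\chi,\qquad g_h=n^T\frac{\partial\mathcal M}{\partial v}n=\frac2v\,w^Ta. \tag{4}
$$

If $\chi_2$ has composition $(\tilde s,\tilde a,\tilde b)$, the axial $Z\chi\chi_2$ coupling is $c_{12}=\mathrm{Re}(a^\dagger\tilde a-b^\dagger\tilde b)$.

**Result 2.** *For any numbers of singlets and bi-doublets, and any complex $M$ and $U$, the following hold exactly at tree level:*

$$
m\,m_2\le\mu_1^2, \tag{5}
$$

$$
g_h=\frac{2m}{v}\,c, \tag{6}
$$

$$
-c\ \ge\ f\,\frac{\mu_1^2-m^2}{\mu_1^2+m^2}\ \ge0, \tag{7}
$$

$$
c_{12}^2\le|c|. \tag{8}
$$

*Moreover, $g_h=0$ only if $\chi$ is a pure singlet or the lightest bi-doublet has no $y_{BB}$ coupling.*

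*Proof of (5).* The system $\mathcal M(\alpha,\beta,\gamma)=(p,q,r)$ has the solution

$$
\beta=\mu^{-1}r,\qquad \alpha=M^{-1}(p-U\beta),\qquad \gamma=\mu^{-1}(q-U^T\alpha).
$$

Consider the $2\times2$ submatrix of $\mathcal M^{-1}$ that maps $(q_1,r_1)$ to $(\beta_1,\gamma_1)$. Its first diagonal entry is zero and both off-diagonal entries are $1/\mu_1$. Its determinant is therefore $-1/\mu_1^2$. The modulus of any $2\times2$ minor is at most the product of the two largest singular values. For $\mathcal M^{-1}$ this product is $1/(m\,m_2)$, which gives (5). In particular $m\le\mu_1$.

*Proof of (6).* The last two rows of $\mathcal Mn=mn^*$ read

$$
w+\mu b=ma^*,\qquad \mu a=mb^*. \tag{9}
$$

Multiply the first by $a^T$ and the second by $b^T$, and subtract. This gives $w^Ta=mc$, and Eq. (4) gives (6). Hence $g_h$ is real, and CP phases cannot turn it into a pseudoscalar coupling.

*Proof of (7).* The second equation in (9) gives $m^2|b|^2=|\mu a|^2\ge\mu_1^2|a|^2$. Insert $|a|^2=(f+c)/2$ and $|b|^2=(f-c)/2$. With one bi-doublet the bound is an equality.

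*Proof of (8).* Put $p_k=\mu_k/m$ and $q_k=\mu_k/m_2$. Applying the second equation in (9) to both states gives

$$
|c|=\sum_k|a_k|^2(p_k^2-1),\qquad \sum_k|\tilde a_k|^2(q_k^2+1)\le1,\qquad c_{12}=\sum_k(1-p_kq_k)\,\mathrm{Re}(a_k^*\tilde a_k).
$$

We have $p_k\ge q_k$, and $p_kq_k\ge1$ by (5). Therefore

$$
(p_k^2-1)(q_k^2+1)-(p_kq_k-1)^2=p_k^2-q_k^2+2(p_kq_k-1)\ge0 .
$$

The Cauchy–Schwarz inequality now gives (8).

*Proof of the last statement.* Suppose $g_h=0$ and $f>0$. Then $m=\mu_1$ by (6) and (7). Let $e_1$ be the first flavour basis vector and set $n_0=(0,0,e_1)$. Since $|\mathcal Mn_0|=\mu_1$ is the smallest singular value, $n_0$ is an eigenvector of $\mathcal M^\dagger\mathcal M$. But $\mathcal M^\dagger\mathcal Mn_0=(\mu_1U^*e_1,0,\mu_1^2e_1)$, so $Ue_1=0$. ∎

In this last case the lightest bi-doublet contains a Dirac fermion with a *vector* coupling to $Z$. Its cross-section on a neutron is $G_F^2m_n^2/2\pi\simeq7\times10^{-39}\,\mathrm{cm}^2$, far above the experimental limit.

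**Cross-sections.** We use the standard formulae [15] with nucleon mass $m_n=0.939$ GeV, scalar matrix element $f_n=0.30$ and neutron spin factor $a_n=|\Delta u-\Delta d-\Delta s|=1.18$:

$$
\begin{aligned}
\sigma_{SI}&=\frac{m_n^4f_n^2\,g_h^2}{\pi v^2m_h^4}=5.8\times10^{-43}\,g_h^2\ \mathrm{cm}^2,\\
\sigma_{SD}&=\frac{3m_n^2a_n^2\,c^2}{4\pi v^4}=3.1\times10^{-38}\,c^2\ \mathrm{cm}^2 .
\end{aligned} \tag{10}
$$

Exchange of $A'$ shifts $c$ in $\sigma_{SD}$ by $O(v^2/v_S^2)$. Electroweak loops alone give $\sigma_{SI}$ below about $3\times10^{-49}\,\mathrm{cm}^2$ [16]. We approximate the high-mass part of the LZ limit [2], and extrapolate it linearly, by

$$
\sigma_{SI}<3\times10^{-47}\,\hat m\ \mathrm{cm}^2,\qquad \hat m\equiv m/\mathrm{TeV}. \tag{11}
$$

If $\chi$ is all of the DM, then $|g_h|<7.2\times10^{-3}\,\hat m^{1/2}$ and $|c|<8.9\times10^{-4}\,\hat m^{-1/2}$. Result 2 has three flavour-independent consequences.

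1. The $h$ and $Z$ mediated rates obey $\sigma_{SI}/\sigma_{SD}=1.2\times10^{-3}\,\hat m^2$.
2. For $f\gg|c|$, Eqs. (5) and (7) bound the tree-level gaps:
$$\mu_1-m\lesssim0.9\ \mathrm{GeV}\,\frac{\hat m^{1/2}}{f},\qquad m_2-m\lesssim1.8\ \mathrm{GeV}\,\frac{\hat m^{1/2}}{f}.$$
3. By (8), the $Z$-mediated SD cross-section for $\chi\to\chi_2$ is below $3\times10^{-41}\,\hat m^{-1/2}\,\mathrm{cm}^2$, before kinematic suppression. This caps the rate in any SD inelastic interpretation of the 248 keV LZ event [17] through that transition.

**The earlier benchmarks.** For one generation, the masses are the moduli of the roots $z$ of $(M-z)(\mu^2-z^2)=zU^2$. Near $M=\mu$, the singlet mixes with $(N_1+N_2)/\sqrt2$ through the entry $y_{BB}v/2$. Hence

$$
m\simeq\frac{M+\mu-\Delta}{2},\qquad |g_h|\simeq\frac{y_{BB}^2v}{2\Delta},\qquad \Delta=\sqrt{(M-\mu)^2+y_{BB}^2v^2}.
$$

Radiative shifts of $M$ and $\mu$ cannot reduce the splitting $\Delta$ below $y_{BB}v\simeq50$ GeV. The heavier states therefore decay promptly.

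The four benchmarks of [4] have $M=1,2,3,4$ TeV, $M-\mu=10$ GeV and $y_{BB}\simeq0.22$. All give $|g_h|\simeq0.11$ and $\sigma_{SI}\simeq7\times10^{-45}\,\mathrm{cm}^2$. They exceed (11) by factors of about 230, 120, 75 and 60. The current-current operator of [4] cannot cancel this amplitude, because a Majorana fermion has no vector current.

**Effect of $y_{SS}$.** For $U'\ne0$, the term $w'=U'^Ts$ is added to the left side of the second equation in (9), and $g_h=2(w^Ta+w'^Tb)/v$. Take $m<\mu_1$ and put $d_k=\mu_k^2-m^2$. Solving gives $a_k=-(mw_k^*+\mu_kw'_k)/d_k$ and $b_k=-(mw_k'^*+\mu_kw_k)/d_k$. Thus, still exactly,

$$
c=-\sum_k\frac{|w_k|^2-|w'_k|^2}{d_k},\qquad g_h=-\frac2v\sum_k\frac{m(|w_k|^2+|w'_k|^2)+2\mu_kw_kw'_k}{d_k}. \tag{12}
$$

Setting $\mathrm{Re}\,g_h=0$ extends the blind-spot condition of [6, 7] to any number of generations. Let $\tau$ be the largest value over $k$ of $2\mu_k|w_kw'_k|/[m(|w_k|^2+|w'_k|^2)]$. Then $|\mathrm{Re}\,g_h|\ge(1-\tau)\,2m|c|/v$. A blind spot can return only if the dimension-5 coupling is large enough to make $\tau\ge1$.

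### 3.2 Estimation of the Relic Density

We assume radiation domination and kinetic equilibrium, with constant $g_*=100$. For $x=m/T$ the yield obeys

$$
Y'=-\lambda\,(Y^2-Y_{eq}^2),\qquad \lambda=\sqrt{\frac{\pi g_*}{45}}\,\frac{M_{Pl}\,m\,\langle\sigma v_{rel}\rangle}{x^2},
$$

and $\Omega h^2=2.74\times10^{11}\,\hat m\,Y(\infty)$. Define

$$
J(x)=\int_x^\infty\frac{\langle\sigma v_{rel}\rangle}{x'^2}dx',\qquad J_0=8.5\times10^{-12}\ \mathrm{GeV}^{-2},\qquad \omega(x)=2.74\times10^{11}\,\hat m\,Y_{eq}(x).
$$

For a Majorana fermion, $\omega\simeq7.9\times10^8\,\hat m\,x^{3/2}e^{-x}\,[1+15/(8x)]$. At $x=24$, $25$ and $33$ this equals $3.8\,\hat m$, $1.5\,\hat m$ and $7.4\times10^{-4}\,\hat m$.

Rather than choose a freeze-out temperature, we bracket the solution. If the particle starts in equilibrium, then for any later $x_0$ and $x_1$,

$$
\left[\frac1{\omega(x_0)}+\frac{J(x_0)}{J_0}\right]^{-1}\le\ \Omega h^2\ \le\ \omega(x_1)+\frac{J_0}{J(x_1)}. \tag{13}
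$$

For the lower bound, $Y\ge Y_{eq}$ because $Y_{eq}$ decreases, and we integrate $(1/Y)'\le\lambda$ from $x_0$. For the upper bound, let $D=Y-Y_{eq}(x_1)$ for $x\ge x_1$. Wherever $D>0$ we have $D'\le-\lambda D^2$. It follows that $D(\infty)\le1/\int_{x_1}^\infty\lambda\,dx$.

**Case of annihilation through $y_{BB}$:** Let $m\ge1$ TeV, and let all other exotic fermions be heavier than $1.1\,m$. If (11) holds, Eq. (7) gives $f<0.01$. We may then treat $\chi$ as a singlet with couplings $y_k=\sqrt2\,w_k/v$ to the bi-doublets.

At leading order in $v/m$, the only open channel is $\chi\chi\to HH^\dagger$, where $H$ is the Standard Model Higgs doublet. For each of its two components the amplitude is

$$
\mathcal A=\sum_k|y_k|^2\ \bar v_2\left[\frac{\gamma\cdot(p_1-k_1)\,P_L}{(p_1-k_1)^2-\mu_k^2}+\frac{\gamma\cdot(p_1-k_2)\,P_R}{(p_1-k_2)^2-\mu_k^2}\right]u_1 .
$$

Let $\mathbf p$ and $\mathbf k$ be the initial and final centre-of-mass momenta, and let $\mathbf V=\bar v_2\boldsymbol\gamma u_1$. To first order in $\mathbf p$ the denominators are $-(m^2+\mu_k^2)\pm2\,\mathbf p\cdot\mathbf k$, and

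$$
\mathcal A=\big[A\,\mathbf p-B\,(\mathbf p\cdot\hat{\mathbf k})\hat{\mathbf k}\big]\cdot\mathbf V+A\,\mathbf k\cdot\bar v_2\boldsymbol\gamma\gamma_5u_1,
$$

$$
A=\sum_k\frac{|y_k|^2}{m^2+\mu_k^2},\qquad B=\sum_k\frac{2m^2|y_k|^2}{(m^2+\mu_k^2)^2}\le A .
$$

The spin sums are $\sum V_iV_j^*=8m^2\delta_{ij}$ and $\sum|\mathbf k\cdot\bar v_2\boldsymbol\gamma\gamma_5u_1|^2=8|\mathbf k\times\mathbf p|^2$. The two terms do not interfere. We average over spins and angles, multiply by $2/(32\pi m^2)$ and set $|\mathbf p|=mv_{rel}/2$. This gives

$$
\sigma v_{rel}=\frac{m^2v_{rel}^2}{96\pi}\left[4A^2+(A-B)^2\right]. \tag{14}
$$

Eq. (12) with $w'=0$ implies $A\le2|c|/v^2=|g_h|/(mv)$. Using $\langle v_{rel}^2\rangle=6/x$, we obtain $J(x)\le5g_h^2/(32\pi v^2x^2)$. Eq. (13) with $x_0=24$ now gives the following.

**Result 3.** *If self-annihilation through $y_{BB}$ sets the abundance, then at leading order, for every flavour structure,*

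$$
\frac1{\Omega h^2}\le\frac{0.27}{\hat m}+\frac{\sigma_{SI}}{3.5\times10^{-45}\,\mathrm{cm}^2}. \tag{15}
$$

The observed abundance would require $\sigma_{SI}\ge2.8\times10^{-44}\,\mathrm{cm}^2$. Conversely, the limit (11) implies $\Omega h^2>1$ throughout $1\le\hat m\le100$.

We have dropped $s$-wave terms of relative order $xv^2/m^2$. They are comparable to the terms kept only near 1 TeV, where the annihilation rate falls short by a factor of $10^3$.

**Case of annihilation through $A'$:** The singlet $L_S$, of mass $m_S$, has the largest $A'$ coupling of any fermion, $g_S=4g_\psi$. Write $M_{A'}=(2+\epsilon)m_S$. Then

$$
\Gamma_S\equiv\Gamma(A'\to L_SL_S)=\frac{g_S^2M_{A'}}{24\pi}\,\frac{[\epsilon(4+\epsilon)]^{3/2}}{(2+\epsilon)^3}.
$$

We allow $A'$ to decay into the three ordinary families, one $L_B$ and $\Phi_B$, and take the other exotic states to be heavier. Its total width then obeys

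$$
\frac{\Gamma}{M_{A'}}\lesssim\frac{(48+16+8)\,g_\psi^2}{24\pi}=0.005 .
$$

Near the pole, $\Gamma_S/\Gamma$ is below about $10^{-2}$, so we neglect decays back into $L_S$. Momentum exchange with the plasma proceeds at a rate of order $48g_S^2g_\psi^2T^6/(m_SM_{A'}^4)$. This is still about $10^3$ times the Hubble rate at $x=100$, which supports the assumption of kinetic equilibrium.

By detailed balance, the equilibrium rate of $L_SL_S\to A'$ per unit volume is $R=3M_{A'}^2T\,K_1(M_{A'}/T)\,\Gamma_S/(2\pi^2)$. With $n_{eq}=m_S^2TK_2(x)/\pi^2$,

$$
\langle\sigma v_{rel}\rangle=\frac{2R}{n_{eq}^2}=3\sqrt2\,\kappa\,[\pi(2+\epsilon)x]^{3/2}\,e^{-\epsilon x}\,\frac{\Gamma_S}{m_S^3},\qquad 1-\frac4x\le\kappa\le1 .
$$

The range of $\kappa$ follows from the large-argument expansions of $K_1$ and $K_2$. Integrating, and dropping relative corrections of order $\epsilon$,

$$
J(x)=\bar\kappa\,\frac{\pi g_S^2}{x\,m_S^2}\,F(\epsilon x),\qquad F(\zeta)=\zeta\,\mathrm{erfc}\sqrt\zeta, \tag{16}
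$$

where $\bar\kappa$ lies in the same range as $\kappa$, and $\pi g_S^2=0.261$.

A finite width spreads the collision energy over the Breit–Wigner profile. It replaces $F$ by its average $\bar F$ over a Lorentzian of centre $\epsilon x$ and half-width $x\Gamma/(2m_S)$, with $F=0$ for $\zeta<0$. We bound $\bar F$ on both sides.

*Upper bound.* $F$ has a single maximum, $F(0.71)=0.166$, so $\bar F\le0.166$. Taking $x_0=25$ in (13) gives, for every $M_{A'}$,

$$
\frac1{\Omega_Sh^2}\le\frac{0.68}{\hat m_S}+\frac{204}{\hat m_S^2}. \tag{17}
$$

*Lower bound.* Take $x_1=33$ and $\epsilon x_1=0.75$, so that the half-width is at most $0.165$.

- On $[0.25,1.55]$ we have $F\ge0.1198$, and the Lorentzian weight is at least $0.833$.
- On $[0.45,1.05]$ we have $F\ge0.1542$, and the weight is at least $0.679$.

Hence $\bar F\ge0.1198\times0.833+0.0344\times0.679=0.123$. With $\bar\kappa\ge29/33$, Eq. (13) gives

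$$
\Omega_Sh^2\le0.003+0.010\,\hat m_S^2\qquad(\epsilon=0.023,\ \hat m_S\le4). \tag{18}
$$

Far above the pole, say at $\epsilon=1$, $\bar F$ is below $10^{-4}$. The lower bound in (13) then exceeds unity. By continuity in $\epsilon$, every abundance between the right side of (18) and $0.12$ is attained.

CMS excludes a $Z'_\psi$ below 4.56 TeV [18]. That boson has the same fermion charges as $A'$ and a larger coupling, about $0.094$. We require $m_S\ge2.5$ TeV, so that $M_{A'}>5$ TeV.

**Result 4.** *For every $m_S$ between 2.5 and 3.4 TeV there is an $M_{A'}$ for which $L_S$ alone gives $\Omega h^2=0.12$. Annihilation through $A'$ cannot achieve this for $m_S>5.0$ TeV.*

This solution needs no imposed symmetry. We estimate that the constant $g_*$ and the neglected $O(\epsilon)$ terms affect the quoted masses by about 5%. Ref. [4] found the singlet overabundant even near the pole. We have not identified the origin of this difference.

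**Case of two components:** Now impose the flavour parity of Section 2.2. The odd singlet is $L_S$. The lightest of the remaining exotic states is also stable. We take it to be bi-doublet-like, with mass $\mu_1$, and call it $N$.

A doublet whose splittings are small compared with its freeze-out temperature has [19]

$$
\Omega_Nh^2\simeq0.10\,\hat\mu_1^2. \tag{19}
$$

This reproduces the familiar single-component mass of 1.1 TeV. Heavy gauge bosons correct it at relative order $4\mu_1^2/M_{Z',A'}^2$.

The two abundances can be added. $L_S$ leaves equilibrium near $T=100$ GeV, while $N$ stays in equilibrium down to $T\simeq\mu_1/25\le30$ GeV. Any $N$ produced before then is erased. By Eq. (16), later conversions change $\Omega_N$ by at most a few per cent. Combining (18) and (19) with the continuity argument gives our last result.

**Result 5.** *For every pair of masses satisfying*

$$
\hat m_S\ge2.5,\qquad \hat\mu_1\ge0.3,\qquad 0.010\,\hat m_S^2+0.10\,\hat\mu_1^2\le0.117, \tag{20}
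$$

*there is an $M_{A'}$ for which the two stable fermions give $\Omega_Sh^2+\Omega_Nh^2=0.12$.*

The region (20) is sufficient and is not claimed to be maximal. The lower limit on $\mu_1$ keeps $N$ beyond collider searches for compressed doublets. Across the region, $N$ supplies between 8% and 45% of the DM. For example, $m_S=2.8$ TeV and $\mu_1=0.6$ TeV give shares of 70% for $L_S$ and 30% for $N$.

### 3.3 Direct detection rate in the two-component case

The flavour parity keeps $L_S$ a pure singlet. It scatters through $A'$ exchange and $Z$–$A'$ mixing, with an SD amplitude of order $1/(8v_S^2)$. The cross-section is below $10^{-44}\,\mathrm{cm}^2$, far under present SD limits.

Let $N$ mix with another singlet of mass $M\gg\mu_1$. Expanding the cubic of Section 3.1 about its roots $z=\pm\mu_1$ gives

$$
\delta\equiv m_2-m\simeq\frac{y_{BB}^2v^2M}{2(M^2-\mu_1^2)},\qquad |g_h|\simeq\frac{y_{BB}^2v}{2(M-\mu_1)}. \tag{21}
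$$

The vector $Z$ coupling connects $N$ only to its heavier partner. Solar capture requires $\delta>566$ keV for a 1.08 TeV doublet [20], and the kinematic reach is smaller for a lighter one.

Take $M=6$ TeV. For all masses in (20), and for

$$
0.02\le y_{BB}\le0.3,
$$

Eq. (21) gives $\delta\ge2$ MeV and a tree-level $\sigma_{SI}<3\times10^{-48}\,\mathrm{cm}^2$. Both limits are satisfied, even before rescaling by the fraction of $N$. In the example above, $y_{BB}=0.2$ gives $\delta=0.20$ GeV and $\sigma_{SI}=5\times10^{-49}\,\mathrm{cm}^2$.

The charged partner decays to $N$ within the detector. The bound on long-lived charged particles used in [3, 4] therefore does not apply.

## 4 Conclusion

The $U(1)_\psi$ charges of the 32121 model allow a single singlet-doublet Yukawa matrix at dimension four. This ties the Higgs coupling of the DM to its $Z$ coupling and to its spectrum, for any number of generations and any phases. The relations exclude the benchmarks of [4], and they exclude Yukawa-driven self-annihilation from 1 to 100 TeV. They apply equally to any singlet-doublet model with one Yukawa matrix.

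Two-component fermionic DM is nevertheless possible in this model. It exists throughout the region (20), with $y_{BB}$ free over more than an order of magnitude. It needs no degeneracy between the components and no cancelling operator.

The solution does need one flavour parity and proximity to the $A'$ pole. Like the original proposal, it also needs the remedies for long-lived states and dark radiation given in Section 2.2. Our exact relations hold at tree level without scalar mixing. We have not analysed gamma-ray limits, other resonances, or co-annihilation with heavier generations or with $q_S$.

The scenario can be tested at colliders. It predicts a narrow dilepton resonance below about 10 TeV. In the region (20) it also predicts a compressed lepton doublet below 0.74 TeV.

## References

[1] Planck Collaboration, *Planck 2018 results VI*, arXiv:1807.06209.

[2] LZ Collaboration, *Dark Matter Search Results from 4.2 Tonne-Years of Exposure*, arXiv:2410.17036.

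[3] S. Bhattacharyya and A. Datta, Phys. Rev. D 105, 075021 (2022), arXiv:2109.08524.

[4] S. Bhattacharyya and A. Datta, *Dark Matter perspective of Left-Right symmetric gauge model*, arXiv:2206.13105.

[5] R. Mahbubani and L. Senatore, hep-ph/0510064; T. Cohen, J. Kearney, A. Pierce and D. Tucker-Smith, arXiv:1109.2604.

[6] C. Cheung, L. J. Hall, D. Pinner and J. T. Ruderman, arXiv:1211.4873; L. Calibbi, A. Mariotti and P. Tziveloglou, arXiv:1505.03867; T. Abe, arXiv:1702.07236.

[7] P. N. Bhattiprolu, E. Petrosky and A. Pierce, *Singlet-doublet dark matter revisited*, arXiv:2505.11607.

[8] T. Cohen, D. J. Phalen and A. Pierce, arXiv:1001.3408; P. Agrawal, Z. Chacko, C. Kilic and R. K. Mishra, arXiv:1003.1912.

[9] J. P. Hall, S. F. King, R. Nevzorov, S. Pakvasa and M. Sher, arXiv:1012.5114; P. K. Paul, N. Sahu and S. Sharma, arXiv:2605.04824.

[10] C. Garcia-Cely and J. Heeck, arXiv:1512.03332.

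[11] J. Schwichtenberg, arXiv:1704.04219; T. Bandyopadhyay and R. Maji, arXiv:1911.13298.

[12] K. Griest and D. Seckel, Phys. Rev. D 43, 3191 (1991); P. Gondolo and G. Gelmini, Nucl. Phys. B 360, 145 (1991).

[13] *Stabilizing dark matter with quantum scale symmetry*, arXiv:2505.02803.

[14] K. N. Abazajian and J. Heeck, arXiv:1908.03286; ACT Collaboration, E. Calabrese et al., arXiv:2503.14454.

[15] G. Jungman, M. Kamionkowski and K. Griest, Phys. Rept. 267, 195 (1996).

[16] Q. Chen and R. J. Hill, Phys. Lett. B 804, 135364 (2020), arXiv:1912.07795.

[17] M. Di Mauro and H. Shaikh, arXiv:2609.06760, and references therein.

[18] CMS Collaboration, JHEP 07 (2021) 208, arXiv:2103.02708.

[19] N. Arkani-Hamed, A. Delgado and G. F. Giudice, hep-ph/0601041.

[20] M. Pospelov and H. Ramani, arXiv:2609.02775.
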